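# On the Value of Correlation with Two Linear Facilities

Claude

*Autonomous unpublished manuscript*

## Abstract

The mediation value of a game with nonnegative payoffs compares the best correlated equilibrium with the best mixed-strategy equilibrium. Ashlagi, Monderer and Tennenholtz (2005) proved, by linear programming duality, that it is at most $\phi=(\sqrt5+1)/2$ in every simple congestion game with two linear non-increasing facilities. They left the least upper bound open. We obtain two results:

1. A short direct proof of their theorem, with $\phi$ replaced by $4/3$. It rests on the fact that $(k-s)(k-s-1)\ge0$ for all integers $k,s$.
2. The least upper bound for $n$ players, which is $\frac{(2n-3)^2}{(n-1)(3n-5)}$. Hence $4/3$ cannot be improved.

We also give a short proof of their $4/3$ bound for general $2\times2$ games.

## 1 Introduction

In a correlated equilibrium (Aumann, 1974), a reliable party draws a strategy profile at random and privately recommends to each player her part of it. No player can gain by disobeying. The *surplus*, that is, the expected sum of payoffs, may then be higher than in any mixed-strategy equilibrium.

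The following game is our motivating example. Four players choose between facilities $f$ and $g$, and each player's payoff depends on the number of users of her facility:

| number of users | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| payoff at $f$ | 15 | 10 | 5 | 0 |
| payoff at $g$ | 3 | 3 | 3 | 3 |

The best mixed-strategy equilibrium has surplus $18$ (see Example 2). Suppose a mediator sends one random player to $g$ with probability $4/7$, and a random pair with probability $3/7$. A player sent to $f$ gets at least $5$, so she obeys. A player sent to $g$ has company with probability $3/5$, so moving to $f$ would give her $3$ in expectation, and she obeys too. The surplus is $150/7$, which is larger by a factor of $25/21$.

Ashlagi, Monderer and Tennenholtz (2005, 2008), henceforth AMT, call this factor the *mediation value*.[^1] Their Theorem 4.5, which is our main subject, bounds it by $\phi\approx1.618$ for any number of players and two linear non-increasing facilities. Their proof passes to the dual of the linear program for correlated equilibria, reduces the dual, and applies Farkas' lemma. It then refutes the resulting system in two separate cases. Their lower bound is $9/8$. This raises two questions:

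- Can the upper bound be read directly from the incentive constraints?
- What is the right constant?

We answer both. The surplus is a linear function of the number of users of $g$, plus a quadratic term. The incentive constraints say that this quadratic term has nonnegative expectation. One inequality for integers then bounds the surplus of every correlated equilibrium in a single displayed computation. Comparing the result with two explicit equilibria gives $4/3$. We know of no earlier improvement of either $\phi$ or $9/8$.

Several ingredients are due to AMT. They use the same two kinds of equilibria, one pure and one partly mixed. They also use only the constraints against moving from $g$ to $f$, and the linear part of our surplus formula appears in their equation (5). We prove all of these facts again. What we add is a choice of facility names that removes the need for their Claim 1, and the integer inequality, which replaces the duality argument and its two cases. Inequalities that exploit integer loads are familiar from the study of the price of anarchy (Christodoulou & Koutsoupias, 2005).

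For completeness we also treat AMT's tight bound for $2\times2$ games, their Theorem 3.1. The division of these games by the signs of payoff differences is standard; see Peeters and Potters (1999) and Calvó-Armengol (2006). Our argument does not need a description of the extreme correlated equilibria.

Other work addresses neighboring questions. Forgó (2014) studies the same congestion games under soft correlated equilibrium, a different solution concept. Mitsche, Saad and Saia (2013) compute mediation values in a non-atomic El Farol game. Rudov, Sandomirskiy and Yariv (2026) ask when correlation can improve a given equilibrium.

Sections 3 and 4 state the results and give the examples that show they are tight. The Appendix proves the upper bounds in full, beginning with the main theorem. The only outside result used in these proofs is that every congestion game has a pure-strategy equilibrium (Rosenthal, 1973).

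[^1]: Theorem numbers, and our description of AMT's proof, refer to the conference version (2005), whose appendix outlines the argument.

## 2 Basic Definitions

Let $\Gamma$ be a finite game with players $1,\dots,n$, strategy sets $S^i$, and nonnegative payoff functions $u^i$ on $S=S^1\times\dots\times S^n$. The *surplus* of a probability distribution $\mu$ on $S$ is $u(\mu)=\sum_{\sigma\in S}\mu(\sigma)\sum_i u^i(\sigma)$.

**Definition 2.1** *A distribution $\mu$ on $S$ is a correlated equilibrium if, for every player $i$ and all $\sigma^i,\tau^i\in S^i$,*

$$\sum_{\sigma^{-i}}\mu(\sigma^{-i},\sigma^i)\left[u^i(\sigma^{-i},\sigma^i)-u^i(\sigma^{-i},\tau^i)\right]\ge0.\tag{1}$$

The mixed-strategy equilibria are exactly the correlated equilibria that are product distributions. Write $v_C$ for the largest surplus of a correlated equilibrium, and $v_N$ for the largest surplus of a mixed-strategy equilibrium. The *mediation value* is

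$$MV(\Gamma)=v_C/v_N,$$

where $0/0=1$ and $v/0=\infty$ for $v>0$. For a class $\mathcal C$ of games, $MV(\mathcal C)=\sup_{\Gamma\in\mathcal C}MV(\Gamma)$.

## 3 Results for General Games

Let $\mathcal G_{2\times2}$ be the class of nonnegative games with two players and two strategies each.

**Theorem 3.1** (AMT) $MV(\mathcal G_{2\times2})=4/3$.

The upper bound is proved in the Appendix. The lower bound comes from AMT's version of Aumann's game.

**Example 1:** For $x>1$, consider the game

| | 1 | 2 |
|---|---|---|
| **1** | $x,\ 1$ | $0,\ 0$ |
| **2** | $x-1,\ x-1$ | $1,\ x$ |

Its equilibria are the two diagonal profiles, with surplus $x+1$, and uniform mixing, with surplus $x$. The uniform distribution on $(1,1),(2,1),(2,2)$ satisfies (1) and has surplus $4x/3$. The ratio $\frac{4x}{3(x+1)}$ tends to $4/3$ as $x\to\infty$. $\square$

## 4 Simple Congestion Games

In a simple congestion game with two facilities, each of $n$ players chooses $f$ or $g$. If $k$ players choose facility $j$, each of them receives $w_j(k)$. A facility is *linear* if $w_j$ is an affine function of $k$. Let $\mathcal L_n$ be the class of these games in which $w_f$ and $w_g$ are linear, non-increasing and nonnegative on $\{1,\dots,n\}$. Games with one player have mediation value $1$, so we assume $n\ge2$.

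### 4.1 The upper bound

Since $4/3<\phi$, our main theorem implies Theorem 4.5 of AMT.

**Theorem 4.1** *$MV(\Gamma)\le4/3$ for every $n\ge 2$ and every $\Gamma\in\mathcal L_n$.*

### 4.2 The least upper bound

The same estimates determine the worst case for each number of players.

**Theorem 4.2** *Let $n\ge2$ and $q=\frac{n-1}{2n-3}$. Then*

$$MV(\mathcal L_n)=\frac1{q(2-q)}=\frac{(2n-3)^2}{(n-1)(3n-5)}.$$

*In particular, $\sup_n MV(\mathcal L_n)=4/3$.*

The first values are $1$, $9/8$ and $25/21$. For $n\ge3$ the value is attained by the following game. Up to scaling, the case $n=3$ is AMT's Example 1, and the case $n=4$ is the game in our introduction.

**Example 2:** Let $n\ge3$, so that $1/2<q<1$. Note that $n-1+q=2(n-1)q$. Set $w_f(k)=n-k$ and $w_g(k)=q$. Thus $f$ pays a player the number of other players who are at $g$.

Consider a mixed-strategy equilibrium in which player $i$ chooses $g$ with probability $x_i$, and let $X=\sum_i x_i$.

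- Suppose some $x_i=1$. Then all other players strictly prefer $f$. This profile is indeed an equilibrium, and its surplus is $n-1+q=2(n-1)q$.
- Suppose all $x_i<1$. Then $f$ is a best reply for everyone, so player $i$ receives $X-x_i$ and the surplus is $(n-1)X$. If $x_i,x_j>0$ for two distinct players, then $g$ is also a best reply for both, and $X\le(X-x_i)+(X-x_j)=2q$. Otherwise $X<1<2q$.

Hence $v_N=2(n-1)q$.

Now send a uniformly random pair to $g$ with probability $\frac q{2-q}$. Otherwise send one uniformly random player. The expected number of users of $g$ is $\frac2{2-q}$. A player sent to $f$ receives at least $1>q$. A player sent to $g$ has company with conditional probability $\frac{2q}{2-q}\big/\frac2{2-q}=q$, so she is indifferent. This is therefore a correlated equilibrium.

The surplus is $n-1+q$ with one user of $g$, and $2(n-2)+2q$ with two. Its expectation is

$$\frac{2(1-q)(n-1+q)+2q(n-2+q)}{2-q}=\frac{2(n-1)}{2-q}.$$

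Thus the mediation value is at least $\frac1{q(2-q)}$. $\square$

## Appendix

### Proof of Theorem 4.1

Let $U(k)=(n-k)w_f(n-k)+kw_g(k)$ be the surplus when $k$ players choose $g$. This is a concave function of $k$. Take a pure-strategy equilibrium with the largest surplus, and let $s$ be the number of users of $g$ in it.

If $s$ maximizes $U$, then $MV(\Gamma)=1$. Otherwise, by concavity, moving one player raises the surplus. Name the facilities so that the move is from $f$ to $g$:

$$s<n,\qquad U(s+1)>U(s).$$

The two payoff functions are not both constant, since otherwise $s$ would maximize $U$. So a player who faces $k$ *other* users of $g$ receives

$$c+ak\ \text{ at } f,\qquad\qquad c+ak+d(t-k)\ \text{ at } g,$$

for some constants $c=w_f(n)\ge0$, $a\ge0$, $d>0$ and $t\in\mathbb R$. Here $-a$ is the slope of $w_f$, and $-d$ is the sum of the two slopes. Against mixed strategies, the same formulas hold with $k$ replaced by its expectation.

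The users of $f$ in our equilibrium do not wish to move, so $t\le s$. In fact $t<s$, since $t=s$ would make $s+1$ a better pure-strategy equilibrium. If $s=0$, then $g$ is strictly dominated and $MV(\Gamma)=1$. So assume $s\ge1$. The users of $g$ do not wish to move either, so $s-1\le t<s$. Put

$$p=t/s\in[0,1),\qquad D=(n-1)a,\qquad h(k)=k(t+1-k).$$

Adding the payoffs of all players gives

$$U(k)=(n-k)(c+ak)+k\big[c+a(k-1)+d(t+1-k)\big]=nc+Dk+d\,h(k).\tag{2}$$

In these terms, $U(s+1)>U(s)$ says that

$$d<\frac D{2s-t}.\tag{3}$$

**Correlated equilibria.** Let $Y$ be the number of users of $g$ in a correlated equilibrium. Each of them would lose $d(t+1-Y)$ by moving to $f$. Summing the corresponding constraints (1) over the players gives $E\,h(Y)\ge0$. Since $Y$ is an integer,

$$(2s-t)Y+h(Y)=s(s+1)-(Y-s)(Y-s-1)\le s(s+1).$$

By (2) and (3),

$$E\,U(Y)\le nc+\frac D{2s-t}\,E\big[(2s-t)Y+h(Y)\big]\le nc+\frac{D\,s(s+1)}{2s-t}.$$

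That is,

$$v_C\le nc+\frac{D(s+1)}{2-p}.\tag{4}$$

**Mixed-strategy equilibria.** Since $h(s)\ge0$ and $s\ge1$, the pure-strategy equilibrium gives

$$v_N\ge U(s)\ge nc+Ds\ge nc+\tfrac12D(s+1).\tag{5}$$

Next, let $s+1$ players independently choose $g$ with probability $p$, and let the others choose $f$. Each of the former expects $sp=t$ other users of $g$, so she is indifferent. Each of the latter expects $(s+1)p\ge t$, so $f$ is a best reply. This is an equilibrium in which every player receives her payoff from $f$. Hence

$$v_N\ge nc+a\big[(s+1)sp+(n-s-1)(s+1)p\big]=nc+pD(s+1).\tag{6}$$

Finally, $(2-p)\max\{\tfrac12,p\}\ge\tfrac34$ for every $p\in[0,1]$. As $c\ge0$, inequalities (4)–(6) give $v_N\ge\frac34v_C$. $\square$

### Proof of Theorem 4.2

Example 2 gives the lower bound for $n\ge3$, and for $n=2$ the lower bound of $1$ is trivial. For the upper bound, we keep the notation above and assume that $MV(\Gamma)>1$, so that (2)–(6) hold.

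Since $d\ge a$, (3) gives $(n-1)d\ge D>d(2s-t)>ds\ge d$. Hence $n\ge3$ and $q\le2/3$. By (4), and because $q(2-q)\le1$, it suffices to prove that

$$(2-p)(v_N-nc)\ge q(2-q)\,D(s+1).\tag{7}$$

If $p\ge q$, then $p(2-p)\ge q(2-q)$, and (7) follows from (6).

If $p<q$ and $s\ge2$, then $v_N-nc\ge Ds\ge\frac23D(s+1)\ge qD(s+1)$, and (7) follows.

If $p<q$ and $s=1$, then $t=p$, and (2) gives

$$v_N-nc\ge D+dp\ge D\,\frac{n-1+p}{n-1}.$$

The function $(2-p)(n-1+p)=2(n-1)-(n-3)p-p^2$ is non-increasing for $p\ge0$. It is therefore at least its value at $q$, which is $2(n-1)q(2-q)$. This again gives (7). $\square$

### Proof of Theorem 3.1

Write $V=v_N$. Let $u^1_{ij}$ and $u^2_{ij}$ be the payoffs in row $i$ and column $j$, and let $W_{ij}$ be their sum. Suppose $\mu$ is a correlated equilibrium with $u(\mu)>V$.

Some profile in the support of $\mu$ has surplus above $V$, so it is not an equilibrium. Name the players and strategies so that this profile is $(2,1)$ and the row player gains by leaving it. Put

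$$\alpha_1=u^1_{11}-u^1_{21}>0,\quad\alpha_2=u^1_{22}-u^1_{12},\quad\beta_1=u^2_{11}-u^2_{12},\quad\beta_2=u^2_{22}-u^2_{21}.$$

The constraints (1) are

$$\alpha_1\mu_{11}\ge\alpha_2\mu_{12},\quad\alpha_2\mu_{22}\ge\alpha_1\mu_{21},\quad\beta_1\mu_{11}\ge\beta_2\mu_{21},\quad\beta_2\mu_{22}\ge\beta_1\mu_{12}.\tag{8}$$

Since $\mu_{21}>0$, the second constraint gives $\alpha_2>0$ and $\mu_{22}>0$. We first show that $\beta_2>0$.

- If $\beta_2<0$, the fourth constraint gives $\beta_1<0$. The first two constraints then imply $\mu_{11}\mu_{22}\ge\mu_{12}\mu_{21}$, and the last two imply the reverse inequality. So $\mu$ is a product distribution, and $u(\mu)\le V$.
- If $\beta_2=0$, the column player is indifferent in row 2. In row 1 she is recommended only best replies, because $\beta_1\mu_{11}\ge0\ge\beta_1\mu_{12}$. So $\mu$, conditioned on any row of positive probability, is a mixed-strategy equilibrium. Again $u(\mu)\le V$.

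Thus $\beta_2>0$, and the third constraint gives $\beta_1>0$. Both diagonal profiles are therefore equilibria. Also $W_{12}+W_{21}<W_{11}+W_{22}\le2V$, so $W_{12}<V$. Consequently,

$$u(\mu)\le V+\mu_{21}(W_{21}-V).\tag{9}$$

There is also a mixed-strategy equilibrium in which row 2 has probability $x=\frac{\beta_1}{\beta_1+\beta_2}$ and column 1 has probability $y=\frac{\alpha_2}{\alpha_1+\alpha_2}$. In it, row 2 earns at least $yu^1_{21}$ and column 1 earns at least $xu^2_{21}$. Hence $yu^1_{21}+xu^2_{21}\le V$.

By (8), $\mu_{22}\ge(\frac1y-1)\mu_{21}$ and $\mu_{11}\ge(\frac1x-1)\mu_{21}$. Therefore $\mu_{21}(\frac1x+\frac1y-1)\le1$.

For $0\le r\le V$ and $0<z\le1$ we have

$$3r+V\le V/z+4zr.$$

Indeed, both sides are affine in $r$, and the inequality holds at $r=0$ and at $r=V$. Since $u^1_{21}\le u^1_{11}\le V$ and $u^2_{21}\le u^2_{22}\le V$, we may apply it to $(r,z)=(u^1_{21},y)$ and to $(r,z)=(u^2_{21},x)$. Adding the two inequalities gives

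$$3(W_{21}-V)\le V\left(\tfrac1x+\tfrac1y-1\right)\le V/\mu_{21}.$$

By (9), $u(\mu)\le\frac43V$. Together with Example 1, this proves the theorem. $\square$
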